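# A one-page proof that preferential attachment graphs have modularity $O(1/\sqrt h)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n^h$ be the preferential attachment graph with $n$ vertices and $h$ edges per vertex. Rybarczyk and Sulkowska proved that with high probability its modularity is $O(\sqrt{\ln h}/\sqrt h)$. We give a one-page proof of the stronger bound $2.36/\sqrt h$, valid for every $h\ge1$. It uses only a completed square, Hoeffding's lemma and a union bound. Together with the known lower bound, it proves the conjecture of Prokhorenkova, Prałat and Raigorodskii that the modularity is $\Theta(1/\sqrt h)$.

## 1. Introduction

### The model

We use the standard preferential attachment model [2, 3], exactly as in [11]. Let $h,n\ge 1$ and $M=hn$. Mini-vertices $1,\dots,M$ arrive one at a time. Mini-vertex $t$ sends one edge, which goes to an earlier mini-vertex $s$ with probability $\deg(s)/(2t-1)$ and is a loop with probability $1/(2t-1)$. Here $\deg(s)$ is the current degree, with loops counted twice. Merging consecutive blocks of $h$ mini-vertices gives the multigraph $G_n^h$ on $[n]=\{1,\dots,n\}$.

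The degree of a vertex is the number of times it occurs as an end of an edge, so the model can be restated as follows. The $t$-th edge of $G_n^h$ joins $v_t=\lceil t/h\rceil$ to a vertex $w_t$. Given $w_1,\dots,w_{t-1}$, the vertex $w_t$ is a uniformly random entry of the list
$$
v_1,\,w_1,\ \dots,\ v_{t-1},\,w_{t-1},\ v_t, \tag{1}
$$
which has $2t-1$ entries.

For $S\subseteq[n]$, let $e(S)$ be the number of edges with both ends in $S$, and let $\operatorname{vol}(S)$ be the sum of the degrees in $S$. The *modularity* [9] is
$$
\operatorname{mod}(G_n^h)=\max_{\mathcal A}\ \sum_{S\in\mathcal A}\left(\frac{e(S)}{M}-\Big(\frac{\operatorname{vol}(S)}{2M}\Big)^2\right),
$$
where $\mathcal A$ ranges over all partitions of $[n]$. The sum is called the *score* of $\mathcal A$. We write *whp* for "with probability tending to $1$ as $n\to\infty$".

### Previous results

Prokhorenkova, Prałat and Raigorodskii [10] proved that there is an absolute constant $c_0>0$ such that, for each fixed $h\ge2$, whp
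$$
\operatorname{mod}(G_n^h)\ge c_0/\sqrt h. \tag{2}
$$
See also [1] and [8, Theorem 5.1]. They conjectured that the modularity tends to $0$ as $h\to\infty$, and more precisely that it is $\Theta(1/\sqrt h)$. Rybarczyk and Sulkowska proved the first conjecture.

**Theorem A** ([11, Theorem 5]). *For every $h\ge1$ and $\varepsilon>0$, whp $\operatorname{mod}(G_n^h)\le(1+\varepsilon)f(h)/\sqrt h$, where*
$$
f(h)=6g(h)+4\sqrt{2\ln2}-\frac{g(h)^2}{\sqrt h},\qquad
g(h)=\frac16\sqrt{2\ln2\,(9\ln h+8\ln 2)}+\frac23\ln2+2 .
$$

Here $f(h)\sim3\sqrt{2\ln 2}\,\sqrt{\ln h}$, and the bound drops below $1$ at $h=810$. McDiarmid, Rybarczyk, Skerman and Sulkowska [7] later proved the whp bound $0.92383$ for all $h\ge2$. They record the $\Theta(1/\sqrt h)$ conjecture as confirmed only up to logarithmic factors. To my knowledge these are the best previous upper bounds, and the proof in [11], outlined in the survey [8], is the only previous proof of Theorem A.

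### What is new

**Theorem 1.** *For all integers $h,n\ge1$ and every $c>0$,*
$$
\mathbb P\left(\operatorname{mod}(G_n^h)\ge\frac{c+4/\sqrt n}{\sqrt h}\right)\le\big(2e^{-c^2/8}\big)^n .
$$
*In particular, for every constant $C>\sqrt{8\ln2}=2.3548\ldots$, whp $\operatorname{mod}(G_n^h)\le C/\sqrt h$. This holds even if $h$ depends on $n$.*

Theorem 1 implies Theorem A for every $h$ and $\varepsilon$, as we check in Section 3. It also removes the factor $\sqrt{\ln h}$, which settles the second conjecture. The bound is below $1$ for $h\ge6$ and improves on [7] for $h\ge7$.

The proof in [11] estimates $e(S)$ and $\operatorname{vol}(S)$ separately for every $S$ and then cancels the main terms. We estimate neither quantity. Instead we follow the score of a fixed bipartition as the edges arrive. Suitably scaled, this score is the minimum of a quadratic polynomial. Evaluating that polynomial at the previous minimiser bounds each increment of the score by a bounded variable with almost zero conditional mean.

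The only concentration tool we need is the following.

**Hoeffding's lemma** [6]. *If a random variable $X$ takes values in an interval of length $L$, then $\mathbb E\,e^{\lambda X}\le\exp(\lambda\,\mathbb EX+\lambda^2L^2/8)$ for all real $\lambda$.*

Indeed, $\psi(\lambda)=\ln\mathbb E\,e^{\lambda X}$ has $\psi(0)=0$ and $\psi'(0)=\mathbb EX$. Moreover $\psi''(\lambda)\le L^2/4$, because $\psi''(\lambda)$ is the variance of a distribution on the same interval.

## 2. Proof of Theorem 1

For a colouring $\sigma:[n]\to\{-1,1\}$, let $x_t=\sigma(v_t)$ and $y_t=\sigma(w_t)$ be the colours of the two ends of the $t$-th edge. Put $m_0=Q_0=0$ and, for $1\le t\le M$,
$$
m_t=\frac1{2t}\sum_{s=1}^t(x_s+y_s)\in[-1,1],
\qquad
Q_t=Q_t(\sigma)=\sum_{s=1}^t x_sy_s-t\,m_t^2 .
$$

**Step 1: two colours suffice.** Fix the graph and a partition $\mathcal A$. Give the parts $S\in\mathcal A$ independent uniform signs $\xi_S$, and colour each vertex with the sign of its part.

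The average of $x_ty_t$ over the signs is $1$ if the $t$-th edge lies inside a part, and $0$ otherwise. Since $m_M=\sum_S\xi_S\operatorname{vol}(S)/(2M)$, the average of $m_M^2$ is $\sum_S(\operatorname{vol}(S)/(2M))^2$. So the average of $Q_M/M$ is exactly the score of $\mathcal A$. Hence
$$
\operatorname{mod}(G_n^h)\le\frac1M\max_\sigma Q_M(\sigma). \tag{3}
$$

**Step 2: complete the square.** For every real $a$ and every $0\le t\le M$, expanding the products gives
$$
\sum_{s=1}^t(x_s-a)(y_s-a)=Q_t+t\,(a-m_t)^2 .
$$
Let $t\ge1$ and take $a=m_{t-1}$. The right side is at least $Q_t$. By the same identity at time $t-1$, the first $t-1$ terms on the left sum to $Q_{t-1}$. Therefore
$$
Q_t\le Q_{t-1}+\Delta_t,\qquad\text{where }\ \Delta_t=(x_t-m_{t-1})(y_t-m_{t-1}). \tag{4}
$$

**Step 3: the increments have almost no drift.** Now fix $\sigma$ before the graph is generated, so that every $x_t$ is a constant. Let $\mathbb E_{t-1}$ denote expectation given $w_1,\dots,w_{t-1}$. These vertices determine $m_{t-1}$ and $Q_{t-1}$. By (1),
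$$
\mathbb E_{t-1}\,y_t=\frac{(2t-2)\,m_{t-1}+x_t}{2t-1},
\qquad\text{so}\qquad
\mathbb E_{t-1}\,\Delta_t=\frac{(x_t-m_{t-1})^2}{2t-1}\le\frac4{2t-1}.
$$
Under this conditioning, the values of $\Delta_t$ for $y_t=1$ and $y_t=-1$ differ by $2|x_t-m_{t-1}|\le4$. For $\lambda>0$, inequality (4) and Hoeffding's lemma with $L=4$ give
$$
\mathbb E_{t-1}\,e^{\lambda Q_t}\le e^{\lambda Q_{t-1}}\exp\Big(\frac{4\lambda}{2t-1}+2\lambda^2\Big).
$$
Since $\frac1{2t-1}\le\frac1{\sqrt t+\sqrt{t-1}}=\sqrt t-\sqrt{t-1}$, iterating over $t=1,\dots,M$ yields
$$
\mathbb E\,e^{\lambda Q_M}\le\exp\big(4\lambda\sqrt M+2\lambda^2M\big).
$$
By Markov's inequality with $\lambda=c/(4\sqrt h)$,
$$
\mathbb P\Big(Q_M\ge\frac{cM}{\sqrt h}+4\sqrt M\Big)
\le\exp\Big(2\lambda^2M-\frac{\lambda cM}{\sqrt h}\Big)=e^{-c^2n/8}.
$$

There are $2^n$ colourings, so (3) and the union bound give
$$
\mathbb P\Big(\operatorname{mod}(G_n^h)\ge\frac c{\sqrt h}+\frac4{\sqrt{hn}}\Big)\le2^ne^{-c^2n/8}.
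$$
This is the first assertion. For the second, choose $c$ with $\sqrt{8\ln2}<c<C$. Then $2e^{-c^2/8}<1$, and $c+4/\sqrt n\le C$ for all large $n$. $\qquad\blacksquare$

## 3. Consequences

**Corollary 2.** *Theorem A holds for every $h\ge1$, even with $\varepsilon=0$.*

*Proof.* From $\ln2<1$ and $\ln h\le h-1$ we get $0<g(h)\le\frac16\sqrt{18h}+3\le4\sqrt h$. Hence
$$
f(h)=4\sqrt{2\ln2}+g(h)\Big(6-\frac{g(h)}{\sqrt h}\Big)>4\sqrt{2\ln 2}=2\sqrt{8\ln2}.
$$
Apply Theorem 1 with $C=2\sqrt{8\ln2}$. $\qquad\blacksquare$

**Corollary 3** (conjectured in [10]; Conjecture 4 in [11]). *There is an absolute constant $c_0>0$ such that, for each fixed $h\ge2$, whp*
$$
\frac{c_0}{\sqrt h}\le\operatorname{mod}(G_n^h)\le\frac{2.36}{\sqrt h}.
$$

*Proof.* Combine Theorem 1 with the lower bound (2) of [10]. $\qquad\blacksquare$

This corollary is the only place where an earlier result on preferential attachment is used.

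## 4. Comparison with the earlier proof, and credit

The outer plan is that of Rybarczyk and Sulkowska [11]: reduce to two parts, prove a martingale tail bound, and take a union bound over $2^n$ cases. Step 1 is the random merging argument of Dinh and Thai [5], written with signs. The algebra in Step 2 is classical. It is a form of the update rule for sums of products about a running mean [12], and similar comparisons of successive minimisers appear in the analysis of "follow the leader" in online learning [4]. The new point is to apply this algebra to the modularity score. It works because preferential attachment makes the previous minimiser $m_{t-1}$ almost exactly the conditional mean of $y_t$.

Steps 2 and 3 replace the following parts of [11] (Sections 3–5 and both appendices):

- a deterministic measure $\mu$ on vertex sets, with Stirling estimates for its weights;
- a martingale for volumes, controlled by Freedman's inequality after an initial time interval is cut off;
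- a union bound over times, and an interpolation between those times;
- a second martingale for edge counts, with three summation lemmas to evaluate its compensator.

The factor $\sqrt{\ln h}$ in Theorem A comes from the volume martingale. Its conditional variances are bounded by terms of order $1/j$, which are summed over $t/h<j\le t$. No such sum enters our variance term $2\lambda^2M$.

The longer argument of [11] also gives separate concentration results for $e(S)$ and $\operatorname{vol}(S)$. Those are of independent interest, and we neither use nor reprove them.
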